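# Finite $A_p$-spaces that are not loop spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct finite $p$-local $A_p$-spaces, for odd primes $p$, whose rational type is not that of any $p$-compact group. The smallest of our examples is $S^5\times S^9$ at $p=11$, and we obtain examples for a set of primes of lower density at least $1/2$. The single space $S^{23}\times S^{29}$ is an example at infinitely many primes. The main tool is a realization theorem that turns Adams operations on a truncated polynomial ring into an $A_p$-structure.

## 1. Introduction

Spaces are localized at an odd prime $p$. A space has *type* $(m_1,\dots,m_r)$ if its rational cohomology is exterior on generators of degrees $2m_i-1$.

Every product of odd spheres is an $A_{p-1}$-space [Ad1, St]. So $A_p$ is the first level of homotopy associativity that restricts the type. At the other extreme, the types of finite loop spaces are the degrees of $p$-adic reflection groups [CE, AW, DW], and $p$-compact groups are classified [AGMV]. The basic question in classifying finite $A_p$-spaces is whether they give anything more:

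> Is every finite $A_p$-space a loop space, or at least of the type of one?

At the prime 2, the sphere $S^7$ is a counterexample. At odd primes, the known results are restrictions consistent with a positive answer.

* In rank one the answer is yes. An $A_p$-structure on $S^{2m-1}$ forces $m\mid p-1$, and these spheres are loop spaces by Sullivan [Su].
* In rank two at $p=3$, the types allowed by Wilkerson [W1] are all types of loop spaces; see [HW, §1].
* Hubbuck and Mimura [HM] proved that there are finitely many finite $A_p$-spaces of each rank.
* Huang and Wu [HW] combined the Adams–Atiyah method [AA] with Hemmi's projective spaces [He]. They proved that $\gcd\{m_i:m_i\le pm_1\}$ divides $p-1$, where $m_1$ is the least $m_i$, and they restricted the types of rank three at $p=3$.

Loop spaces can carry $A_n$-forms that do not extend [IM]. But I know of no earlier finite $A_p$-space, with $p$ odd, whose underlying space is not a loop space. We answer both forms of the question negatively.

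**Theorem A.** *Let $n\ge3$, and let $p=1+(n-1)N$ be a prime with $n^N\equiv1 \pmod p$. Let $e$ be a divisor of $N$ with $ne<N$. Then*
$$S^{2ne-1}\times S^{2N-1}$$
*is an $A_p$-space at $p$. If $ne$ is odd and does not divide $p-1$, then no $p$-compact group has its type.*

**Corollary.** *Let $p\equiv\pm1\pmod{12}$ be a prime not of the form $4\cdot3^v+1$. There is a simply connected finite $A_p$-space of rank two that does not have the type of a $p$-compact group. For $p\equiv11\pmod{12}$ one can take $S^5\times S^{p-2}$.*

To deduce this, take $n=3$ and let $e$ be the largest power of $3$ dividing $p-1$. Quadratic reciprocity gives $3^N\equiv1$, and the excluded primes are exactly those for which $3e\ge N$.

Counterexamples persist when the space is fixed and the prime is large.

**Theorem B.** *For a set of primes $p\equiv49\pmod{60}$ of positive density, $S^{23}\times S^{29}$ is an $A_p$-space at $p$, and no $p$-compact group has its type.*

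Both theorems follow from a partial converse to the Adams–Atiyah method. Let $\mathcal O$ be $\mathbb Z_{(p)}$ or $\mathbb Z_p$. Fix
$$2\le a<b\le p-2,\qquad d=pb .$$
Give $y$ and $z$ *weights* $a$ and $b$. Weight will always be half the cohomological degree. Put
$$A=\mathcal O[y,z]/J,\qquad J=(\text{monomials of weight}\ge d\text{ other than }z^p).$$
Let $\Theta_0$ be the derivation that multiplies a homogeneous element by its weight. Call a derivation $\Delta=\Delta_1+\Delta_2+\cdots$ of $A$ *admissible* if $\Delta_j$ raises weight by $j(p-1)$. The derivation $\Theta=\Theta_0+\Delta/p$ is then diagonalizable on $A[1/p]$, with the weights as eigenvalues. We obtain ring endomorphisms $\psi^k=k^\Theta$ of $A[1/p]$.

**Theorem C.** *Suppose that, for some admissible $\Delta$,*
$$\psi^py\in y^p+pA,\qquad \psi^pz\in z^p+pA. \tag{1}$$
*Then $S^{2a-1}\times S^{2b-1}$ is an $A_p$-space at $p$.*

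Section 2 deduces Theorem A from Theorem C. Sections 3 and 4 prove Theorem C, and Section 5 proves Theorem B. We do not obtain examples at every odd prime; in particular, the question is not settled here for $p=3,5,7$.

## 2. The examples of Theorem A

**Lemma 1.** *Let $M$ be a torsion-free graded $\mathcal O$-module concentrated in weights $\lambda_j=m+j(p-1)$, $0\le j\le p-1$. Let $\Delta_j\colon M\to M$ raise weight by $j(p-1)$, and define $\Theta$ and $\psi^k$ as above.*

1. *If $p\nmid k$, then $\psi^kM\subset M$.*
2. *If $f\in M$ has weight $m$, the component of $\psi^pf$ of weight $\lambda_j$ lies in $p^{m-j}\big(\Delta_1^jf/j!+pM\big)$.*

*Proof.* The operator $\Theta$ is block triangular, with distinct scalar diagonal blocks. For a function $g$, the block of $g(\Theta)$ from weight $\lambda_i$ to weight $\lambda_j$ is therefore
$$\sum_{i=i_0<\dots<i_r=j}g[\lambda_{i_0},\dots,\lambda_{i_r}]\;p^{-r}\,\Delta_{i_r-i_{r-1}}\cdots\Delta_{i_1-i_0},$$
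where the brackets denote divided differences. All differences between distinct $\lambda$'s are units.

For the first part, write $k^{p-1}=1+pc$. Then $k^{\lambda_i}=k^m\sum_{l<p}(pc)^l\binom il$. Here $\binom il$ is a polynomial in $i$ of degree $l$ with $p$-integral coefficients. So each $r$-th divided difference is divisible by $p^r$.

For the second part, take $g(\lambda)=p^\lambda$. Every divided difference is divisible by $p^m$, and $g[\lambda_0,\dots,\lambda_j]\equiv p^m/j!\pmod{p^{m+1}}$. Thus only the term with $r=j$ survives modulo $p^{m-j+1}$. ∎

Since $d<p(p-1)$, the lemma applies to each summand of $A$ given by a weight class modulo $p-1$. In particular, the condition on $z$ in (1) is equivalent to
$$\Delta_1^bz\equiv b!\,z^p \pmod{(p,y)}. \tag{2}$$

**Lemma 2.** *Suppose a connected $p$-compact group has rank two and type $\{m,m'\}$, with $m$ odd. Then either $m\mid p-1$, or $m'<m$ and $m'\mid 2m$.*

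*Proof.* By [DW, Theorem 9.7], $m$ and $m'$ are the degrees of a finite reflection group $W\subset GL_2(\mathbb Q_p)$. The primitive reflection groups of rank two have even degrees [ST]. So $W$ is either $\mu_m\times\mu_{m'}$, or $G(m,k,2)$ with $k\mid m$ and $m'=2m/k$. If $k\ge3$, the second alternative holds. In the other cases $W$ contains a reflection of order $m$. Its determinant lies in $\mathbb Q_p$, so $m\mid p-1$. ∎

**Proof of Theorem A.** The last assertion follows from Lemma 2. For the first, we apply Theorem C with $a=ne$ and $b=N\le(p-1)/2$.

Let $\tau$ and $x$ have weight one. Embed $\mathbb Z_{(p)}[y,z]$ in $\mathbb Z_{(p)}[\tau^{\pm1},x]$ by
$$y=\tau^{ne},\qquad z=x\tau^{N-1}.$$
The image is spanned by monomials, so it is an additive direct summand. Note that $z^{n-1}=x^{n-1}\tau^{p-n}$ has weight $p-1$. Define a derivation $D$ by
$$D\tau=\tau z^{n-1},\qquad Dx=\tau^p .$$
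It preserves $\mathbb Z_{(p)}[y,z]$, because
$$Dy=ne\,yz^{n-1},\qquad Dz=(N-1)z^n+y^{N/e}. \tag{3}$$
Allow infinite series whose weights are bounded below, and put
$$\Delta=\frac{1-p}{1+z^{n-1}}\,D .$$
This induces an admissible derivation of $A$, with $\Delta_1\equiv D \pmod p$. The ring homomorphism $\psi^p=p^\Theta$ is defined on series with rational coefficients by passing to the limit over weight truncations.

Consider the two elements
$$c=x^n-\tau^n,\qquad L=x+\tau^p/p .$$
We have $Dc=0$, $DL=\tau^p(1+z^{n-1})$ and $\Theta_0L=x+\tau^p$. Hence $\Theta c=nc$ and $\Theta L=L$. So $\psi^pc=p^nc$ and $\psi^pL=pL$, which we rewrite as
$$\psi^px=px+\tau^p-\psi^p(\tau^p)/p,\qquad \psi^p(\tau^n)=(\psi^px)^n-p^nc .$$

By Lemma 1, the component of $\psi^p(\tau^p)/p$ of weight $p+i(p-1)$ is divisible by $p^{p-1-i}$. Thus, through weight $1+(p-1)^2$, the series $\psi^px$ is integral and congruent to $\tau^p$ modulo $p$. The second equation then shows that, through weight $a+(p-1)^2$, the series $\psi^py=\psi^p(\tau^n)^e$ is integral and congruent to $\tau^{pne}=y^p$. As $(p-1)^2>d$, this proves the first condition in (1).

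Modulo $y$, equation (3) gives
$$D^Nz\equiv(N-1)^N\prod_{i=0}^{N-1}\big(1+i(n-1)\big)\,z^p .$$
Modulo $p$ we have $1+i(n-1)\equiv(1-n)(N-i)$ and $(N-1)(1-n)\equiv n$. The coefficient of $z^p$ is therefore $n^NN!\equiv N!$. This is (2). ∎

## 3. Realizing the truncated algebra

The coefficients of $\psi^py$ and $\psi^pz$ are polynomials in the finitely many coefficients of $\Delta y$ and $\Delta z$. So (1) is a $p$-adically open condition, and we may assume $\mathcal O=\mathbb Z_{(p)}$. Cohomology has $\mathbb Z_{(p)}$ coefficients unless stated otherwise.

**Proposition 3.** *Under the hypothesis of Theorem C, there is a finite $p$-local complex $C$, with cells in even dimensions only, such that $H^*(C)\cong A$.*

We start from a product of factors of $BU$ and impose three equations and one syzygy. This is modelled on the use of two commuting $K$-theory operations to describe $K$-localizations of odd spheres; compare [Bo].

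### Preliminaries

Let $\ell$ be the connective Adams summand [Ad2], and put $\ell(m)=\Omega^\infty\Sigma^{2m}\ell$. Its rational cohomology is polynomial on the components of the Chern character of the tautological $K$-theory class. These have weights $m+j(p-1)$, $j\ge0$. We use two standard facts.

**(F1)** If $m\le p-1$, then $\ell(m)$ is a factor of $BU_{(p)}$. Its cohomology is polynomial on Chern classes $g_j$ of weights $m+j(p-1)$. Modulo $p$ and decomposables, $P^1g_j=(m-j-1)g_{j+1}$.

**(F2)** If $m\ge p$, then through degree $2p^2-2$ the cohomology of $\ell(m)$ is polynomial on integral lifts of the classes $(P^1)^j\iota$, where $\iota$ is the fundamental class.

To see (F2), note that below degree $2pm$ the mod $p$ cohomology of $\ell(m)$ is the free graded-commutative algebra on $H^*(\Sigma^{2m}\ell;\mathbb F_p)$. Indeed, only extended powers of order less than $p$ contribute to the tower for $\Sigma^\infty\Omega^\infty$ in this range [AK]. Now use $H^*(\ell;\mathbb F_p)=\mathcal A/\mathcal A(Q_0,Q_1)$, where $\mathcal A$ is the Steenrod algebra. All degrees used below are at most $2d+6<2p^2-2$.

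Suppose $Z$ has only even cells through dimension $2d+1$. Write $K(Z)$ for the $p$-local $K$-theory of its $2d$-skeleton, embedded in $\bigoplus_{i\le d}H^{2i}(Z;\mathbb Q)$ by the Chern character. The leading terms of elements of $K(Z)$ are exactly the homogeneous integral classes.

The group $K(Z)$ splits according to weight modulo $p-1$. Call an element *pure* if it lies in one summand. Pure elements supported in weights $m+j(p-1)$, $j\geq0$, correspond to homotopy classes of maps from $Z$ to the Postnikov section $\ell(m)_{\le2d}$. If $Z$ has only even cells, these maps lift to $\ell(m)$.

### Proof of Proposition 3

**Step 1: a presentation of $A$.** By Lemma 1 and (1), every $\psi^k$ preserves $A$, and $\psi^p$ lifts Frobenius. A torsion-free ring with commuting Frobenius lifts at all primes is a $\lambda$-ring with these Adams operations [W2]. The other primes are invertible in $A$, so $A$ is a $\lambda$-ring.

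Put $Z=\ell(a)\times\ell(b)$, and call its cohomology generators $y_j$ and $z_j$. Normalize $y_0,z_0$ to be the leading terms of the tautological classes. Define a ring map
$$\varphi\colon H^*(Z;\mathbb Q)\to A\otimes\mathbb Q$$
by sending the components of the two tautological Chern characters to the $\Theta$-eigencomponents of $y$ and $z$. It sends weight $i$ into the eigenspace of eigenvalue $i$, so its kernel is a homogeneous ideal.

We have $\varphi(K(Z))\subset A$. To see this, make the same definition for $BU$, its universal class $\xi$ of rank zero, and the element $y$. The resulting map sends $\psi^k\xi$ to $\psi^ky$, and hence $\lambda^k\xi$ to $\lambda^ky\in A$. The classes $\lambda^k\xi$ generate $K(BU)$. Now pass to the factor $\ell(a)$, argue likewise for $z$, and use the Künneth formula.

Taking leading terms gives a graded surjection $\bar\varphi\colon H^*(Z)\to A$ with $y_0\mapsto y$ and $z_0\mapsto z$. Put $\mathfrak a=K(Z)\cap\ker\varphi$. Every homogeneous element of $\ker\bar\varphi$ of weight at most $d$ is the leading term of a pure element of $\mathfrak a$. Indeed, take any pure lift and cancel its image under $\varphi$ by a polynomial of higher weight in the tautological classes.

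**Step 2: the equations.** Choose pure elements of $\mathfrak a$ whose leading terms are $y_1$, $y_a$ and $z_1$ modulo decomposables. They define a map
$$s\colon Z\to Z'=\ell(a+p-1)\times\ell(pa)\times\ell(b+p-1).$$
By (F2), the generators of the three factors of $Z'$ in weights at most $d+2$ are
$$u_j\ (1\le j\le b),\qquad v_j\ (a\le j\le b),\qquad w_j\ (1\le j\le b).$$
Here $u_j,v_j$ have the weight of $y_j$, and $w_j$ has the weight of $z_j$. Modulo $p$, the operation $P^1$ raises each index by one. There are no further generators in this range, since
$$a+(b+1)(p-1)=d+a+(p-1-b)\ge d+3. \tag{4}$$

Put
$$\Xi=\{u_1,\dots,u_{a-1},\ v_a,\dots,v_b,\ w_1,\dots,w_{b-1}\}.$$
By (F1), the classes $s^*\Xi$ are, modulo $p$ and decomposables, unit multiples of $y_1,\dots,y_b,z_1,\dots,z_{b-1}$. Hence $y_0,z_0,z_b$ and $s^*\Xi$ are polynomial generators of $H^*(Z)$ through weight $d+2$. The class $z_b$ has weight exactly $d$.

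Since $\ker\varphi$ is homogeneous, it contains $s^*\tilde H^*(Z';\mathbb Q)$. So $\bar\varphi$ kills $s^*\Xi$ and $s^*w_b$. It follows that
$$\ker\bar\varphi=(s^*\Xi)\quad\text{in weights less than }d. \tag{5}$$

**Step 3: the syzygy.** Let $i_0=(1,*)$ and $i_1=(1,s)$ be the two maps $Z\to Z\times Z'$. Let $\mathfrak m\subset K(Z\times Z')$ be the kernel of $i_0^*$. Then $i_1^*\mathfrak m\subset\mathfrak a$.

By (5), we can write $s^*u_a=\sum_{\xi\in\Xi}h_\xi\,s^*\xi$ with $h_\xi\in H^*(Z)$. Choose a pure $\sigma\in\mathfrak m$ with leading term $u_a-\sum h_\xi\xi$, which has weight $pa$.

Suppose $i_1^*\sigma\ne0$. Its leading weight exceeds $pa$ and is congruent to $a$ modulo $p-1$. Since $d\equiv b\not\equiv a$, that weight is less than $d$. By (5), we can cancel the leading term of $i_1^*\sigma$ by subtracting from $\sigma$ a pure element of $\mathfrak m$ with that leading weight. After finitely many steps, $i_0^*\sigma=i_1^*\sigma=0$.

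Regard $\sigma$ as a map $Z\times Z'\to Z''=\ell(pa)_{\le2d}$, and let $Y$ be its homotopy fibre. By (4), $Z''$ has the cohomology of $\ell(pa)$ through degree $2d+4$. Modulo $p$ and decomposables, its generators pull back to $u_j-hv_j$ for $a\le j\le b$, where $h$ is a scalar. These belong to a system of polynomial generators.

Let $k=\mathbb F_p$ or $\mathbb Q$. The bar construction shows that an Eilenberg–Moore $E_2$-term through total degree $r$ depends only on cohomology through degree $r+2$. We conclude that
$$H^*(Y;k)=H^*(Z;k)[\Xi,w_b]\quad\text{through degree }2d+2 .$$

**Step 4: the zero locus.** Both $i_0$ and $i_1$ lift to $Y$. Let $B$ be the homotopy pullback of the two lifts. It is simply connected. Through total degree $2d$, its Eilenberg–Moore $E_2$-term is the Koszul homology of the sequence $(s^*\Xi,s^*w_b)$ in $H^*(Z;k)$. By Step 2, this is the homology of
$$k[y_0,z_0,z_b]\otimes\Lambda(\epsilon),\qquad |\epsilon|=2d-1,\qquad \partial\epsilon=s^*w_b .$$
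Only $\mathrm{Tor}_0$ and $\mathrm{Tor}_1$ occur, so there are no differentials in this range. Thus $H^*(B;k)=k[y_0,z_0]$ through degree $2d-2$, and $H^{2d}(B;k)$ is the degree $2d$ part of $H^*(Z;k)/(s^*\Xi,s^*w_b)$.

Comparing the two fields shows that $H_*(B)$ is free through degree $2d-2$. The mod $p$ calculation shows that $H^{2d}(Z)\to H^{2d}(B)$ is onto. The rational calculation shows that $\bar\varphi$ kills its kernel. We obtain a homomorphism
$$H^{2d}(B)\to\mathbb Z_{(p)}\cdot z^p,\qquad z_0^p\mapsto z^p .$$
By universal coefficients, it is evaluation on some class $\beta\in H_{2d}(B)$.

Choose a complex $C^-$ with even cells of dimension at most $2d-2$, and a map $C^-\to B$ that is a homology isomorphism through that degree. The pair $(B,C^-)$ is $(2d-2)$-connected, so its Hurewicz map in degree $2d$ is onto. We can therefore attach one $2d$-cell to $C^-$ and map it to $B$ so that it represents $\beta$. Call the result $C$. The map $H^*(Z)\to H^*(C)$ is onto and has the same kernel as $\bar\varphi$. ∎

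## 4. From the truncated algebra to an $A_p$-structure

The following proposition completes the proof of Theorem C.

**Proposition 4.** *If a complex $C$ as in Proposition 3 exists, then $X=S^{2a-1}\times S^{2b-1}$ is an $A_p$-space.*

*Proof.* Let $C_k$ be the $2kb$-skeleton of $C$. We construct a fibration $X\to E\to C_{p-1}$ such that, writing $E_k=E|_{C_k}$, each inclusion in
$$X=E_0\subset E_1\subset\dots\subset E_{p-1}$$
is null-homotopic.

This suffices. Suppose a contraction of $E_{k-1}$ in $E_k$ has been chosen. The resulting map $E_k\cup\mathrm{Cone}(E_{k-1})\to E_k\subset E_{k+1}$ is null-homotopic, so it extends over $\mathrm{Cone}(E_k)$. The contractions can thus be chosen compatibly. They form an $A_p$-structure in the sense of [St, I, Definition 1], and this gives an $A_p$-form by [St, I, Theorem 5]; see also [Iw, Theorem 2.1].

Put $h=\dim X=2a+2b-2$ and $t=2d+2a-3$.

**Step 1: the cohomology of $\Omega C$.** We use Tate's resolution [Ta] of $\mathbb F_p$ over $A/p$, graded by total degree. It begins with the Koszul complex $A/p\otimes\Lambda$, where
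$$\Lambda=\Lambda(x_1,x_2),\qquad \partial x_1=y,\qquad \partial x_2=z .$$

The first Koszul homology has a basis indexed by the minimal monomial generators $f$ of $J$. It is killed by variables $\kappa_f$ of homological degree $2$ and total degree $2\,\mathrm{wt}(f)-2\ge2d-2$.

The second Koszul homology is spanned by classes $mx_1x_2$ with $ym=zm=0$. Such a monomial $m$ has weight at least $d-a$. So all further variables have total degree at least $2d+2b-3\ge t+2$.

Hence, through total degree $t+1$,
$$\mathrm{Tor}^{A/p}(\mathbb F_p,\mathbb F_p)=\Lambda\otimes\mathbb F_p\{1,\kappa_f\}. \tag{6}$$
The generators have homological degree at most $2$, so they are permanent cycles in the Eilenberg–Moore spectral sequence. Therefore (6) gives a basis of $H^*(\Omega C;\mathbb F_p)$ through degree $t+1$.

The classes $x_1,x_2$ are the suspensions of $y,z$. They define a map from $\Omega C$ to $K(\mathbb Z_{(p)},2a-1)\times K(\mathbb Z_{(p)},2b-1)$. Since $b-a<p-1$, it is a homology isomorphism through degree $2b$. So $x_1,x_2$ are dual to spherical classes. Multiplying these gives a map $X\to\Omega C$ under which $\Lambda$ maps isomorphically to $H^*(X;\mathbb F_p)$.

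**Step 2: removing the extra classes.** Let $\Omega C\to P\to C_{p-1}$ be the restriction of the path fibration. Let $f$ be a minimal generator of $J$ of weight less than $d+a$. Then $f\ne z^{p+1}$, so $f=yf'$, and we may take $\partial\kappa_f=f'x_1$. This formula also defines the beginning of a resolution over $A$ itself.

The weight of $f'$ is at least $d-a>(p-1)b$, so $f'$ vanishes in $H^*(C_{p-1})$. Thus $\kappa_f$ defines a class in $\mathrm{Tor}_2^A(H^*(C_{p-1}),\mathbb Z_{(p)})$. It is a permanent cycle in the integral Eilenberg–Moore spectral sequence for $P$, because $\mathrm{Tor}_0$ is concentrated in degree zero. We obtain an integral class on $P$ whose restriction to $\Omega C$ represents $\kappa_f$.

These classes define a map
$$P\to\Pi=\prod_{\mathrm{wt}(f)<d+a}K(\mathbb Z_{(p)},|\kappa_f|).$$
Its homotopy fibre $P'$ fibres over $C_{p-1}$, with fibre $F=\mathrm{hofib}(\Omega C\to\Pi)$. The map from $X$ lifts to $F$ for dimensional reasons.

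We claim that $X\to F$ is $t$-connected. Since $2a<2p-2$, the fundamental classes span $\tilde H^*(\Pi;\mathbb F_p)$ through degree $t+1$. By (6), the map
$$H^*(\Pi;\mathbb F_p)\otimes\Lambda\to H^*(\Omega C;\mathbb F_p)$$
is surjective through degree $t$ and injective through degree $t+1$.

Suppose $H^*(F;\mathbb F_p)$ had a class outside $\Lambda$ in degree at most $t$, and take one of least degree. Consider the Serre spectral sequence of $F\to\Omega C\to\Pi$. The class cannot survive, by the surjectivity. It cannot support a nonzero differential, by the injectivity. This contradiction proves the claim.

**Step 3: a fibration with fibre $X$.** For each fibre $F_c$ of $P'$, consider the maps $X\to F_c$ that are homology isomorphisms through degree $h$. Let $\mathcal M_c$ be the homotopy orbit space of $\mathrm{aut}(X)$ acting on the space of these maps. The spaces $\mathcal M_c$ are the fibres of a fibration over $C_{p-1}$. A section of it gives a fibration $E\to C_{p-1}$ with fibre $X$, together with a fibrewise map $E\to P'$ of this kind.

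The map $\mathrm{Map}(X,X)\to\mathrm{Map}(X,F)$ is $(t-h)$-connected, so $\mathcal M_c$ is $(t-h)$-connected. Since
$$t-h=2(p-1)b-1=\dim C_{p-1}-1,$$
a section exists.

**Step 4: the null-homotopies.** Let $1\le k\le p-1$, and consider the integral Serre spectral sequence of $E_k\to C_k$. By comparison with the path fibration, $x_1$ and $x_2$ transgress to $y$ and $z$. There are no other differentials, by parity.

Multiplication by $y$ or $z$ sends monomials to monomials or to zero. So $E_\infty$ is free. Apart from $1$, it has a basis consisting of $z^kx_2$ and certain classes $mx_1$ and $mx_1x_2$, where $m$ is a monomial of weight greater than $kb-a$. This has two consequences.

* The reduced cohomology of $E_k$ vanishes below degree $c=2kb+1$.
* Every reduced class has Serre filtration greater than $2(k-1)b$, so it restricts to zero on $E_{k-1}$.

The space $E_{k-1}$ has free homology, concentrated in degrees at most $2(k-1)b+h=c+2a-3$. Also $2a-2<\min(c,2p-2)$. Therefore the canonical map
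$$E_k\to\prod_{i>0}K(H_i(E_k),i)$$
is a homology isomorphism through degree $c+2a-2$. It follows that maps $E_{k-1}\to E_k$ are detected by cohomology. Hence the inclusion is null-homotopic. ∎

## 5. The icosahedral example

We prove Theorem B. Let $p\equiv49\pmod{60}$. By Lemma 2, no $p$-compact group has type $(12,15)$. To apply Theorem C, we extract a fourth root of an invariant of a reflection group with degrees $12$ and $60$.

### The group

The binary icosahedral group $G\subset SL_2(\mathbb Z[\zeta_5,1/5])$ has Klein's invariants [Kl]:
$$\begin{aligned}
f&=x_1x_2(x_1^{10}+11x_1^5x_2^5-x_2^{10}),\\
H&=-(x_1^{20}+x_2^{20})+228(x_1^{15}x_2^5-x_1^5x_2^{15})-494x_1^{10}x_2^{10}.
\end{aligned}$$
They have no common projective zero in characteristic greater than $5$. The group $G$ contains $\iota(x_1,x_2)=(x_2,-x_1)$. Since $G$ is unitary, the automorphism $\zeta_5\mapsto\zeta_5^{-1}$ acts on it as conjugation by $\iota$. The group $W=\mu_{12}G$ has order $720$, and its invariant ring is polynomial on $f$ and $H^3$.

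Since $p\equiv1\pmod{12}$ and $p\equiv-1\pmod5$, the map
$$\Phi(x_1,x_2)=(x_2^p,-x_1^p)$$
on $\overline{\mathbb F}_p^{\,2}$ commutes with $W$. By Lang's theorem, its fixed points form a two-dimensional $\mathbb F_p$-structure $V$. The forms $f$ and $H$ are defined over $\mathbb F_p$ for this structure. As $p\nmid720$, the representation $V$ lifts to a $\mathbb Z_pW$-lattice $L$.

Put
$$q(r)=7r^3-3921r^2+436750r-883384 .$$

**Lemma 5.** *Suppose there are $r\in\mathbb F_p$ and $0\ne v\in V$ with $q(r)=0$ and $H(v)^3=4rf(v)^5$. Then the hypothesis of Theorem C holds for $(a,b)=(12,15)$.*

*Proof.* Let $S=\mathbb Z_p[[L^*]]$ be the completed group ring, with $\psi^k[l]=[kl]$. Then $\psi^p$ lifts Frobenius, and $\psi^k=k^\Theta$, where $\Theta[l]=[l]\log[l]$.

By averaging, choose coordinates $S=\mathbb Z_p[[t_1,t_2]]$ on which $W\times\mu_{p-1}$ acts linearly. In weights below $p^2$, the logarithm has only one factor of $p$ in its denominators. So in this range $\Theta=\Theta_0+\Delta/p$, where $\Delta$ is integral and raises weights by positive multiples of $p-1$. By Lemma 1, $\Delta_1t_i\equiv t_i^p \pmod p$. Thus, modulo $s^p$, the operator $\sum_{j<p}s^j\Delta_1^j/j!$ acts on $\mathbb F_p[V]$ by the substitution $x\mapsto x+s\Phi(x)$.

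Write $S^W=\mathbb Z_p[[y,w_0]]$, where $y$ and $w_0$ are homogeneous lifts of $f$ and $-H^3$. A lift of $v$ to $L$ gives a map $S\to\mathbb Z_p[[\mathbb Z_p]]=\mathbb Z_p[[t]]$ commuting with Adams operations. Choose $t$ so that $\mu_{p-1}$ acts linearly.

We have $f(v)\ne0$, since otherwise $H(v)=0$ too. So the image of $S^W$ is $\mathbb Z_p[[t^{12}]]$, and it is generated by the image of $y$. The kernel on $S^W$ is therefore generated by an element $w=w_0-g(y)$. All weights occurring in $w$ are congruent to $60$ modulo $p-1$, and its leading form reduces to
$$\bar w=4rf^5-H^3 .$$

Regrade $S^W=\mathbb Z_p[[y,w]]$ so that $w$ has weight $60$. This does not change the filtration or the weight classes modulo $p-1$. The ideal $(w)$ is stable under the Adams operations. Hence $\Theta w=(60+\eta/p)w$, where $\eta$ has positive weights divisible by $p-1$ and is integral through weight $15p$. Adjoin $z$ with
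$$z^4=w,\qquad \Theta z=\Big(15+\frac{\eta}{4p}\Big)z .$$
This gives an admissible derivation of $A$. The congruence $\psi^py\equiv y^p$ is inherited from $S$.

It remains to check (2). Modulo $p$, the element $\Delta_1^{15}z/15!$ is $z$ times the coefficient of $s^{15}$ in
$$\big(\bar w(x+s\Phi x)/\bar w(x)\big)^{1/4}.$$
To find the coefficient of $z^p$, evaluate at $x=(1,0)$. There $f=0$, $\bar w=1$ and $\Phi x=(0,-1)$. With $\sigma=-s^5$,
$$\bar w(1,-s)=1+c_1\sigma+c_2\sigma^2+c_3\sigma^3+\cdots,$$
where
$$c_1=4r-684,\qquad c_2=220r+157434,\qquad c_3=4820r-12527460 .$$
The coefficient of $s^{15}$ in the fourth root is
$$-\Big(\frac{c_3}4-\frac{3c_1c_2}{16}+\frac{7c_1^3}{128}\Big)=1-\frac{q(r)}2=1 .$$
This proves (2). ∎

### The primes

Let $k_0$ be the splitting field of $q$ over $\mathbb Q(\zeta_{12},\sqrt5)$, and put $k_1=k_0(\zeta_5)$. The group $\mathrm{Gal}(k_0/\mathbb Q)$ embeds in $(\mathbb Z/2)^3\times\Sigma_3$, which has no element of order $4$. So $[k_1:k_0]=2$, and the nontrivial automorphism inverts $\zeta_5$.

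The cubic $q$ is irreducible, since it has no root modulo $5$. We have $7\nmid3921$, $23\nmid436750$ and $883384=8\cdot23\cdot4801$. By Newton polygons, $q$ has a root of valuation $-1$ in $\mathbb Q_7$ and a root of valuation $1$ in $\mathbb Q_{23}$. In particular, the ramification indices of $k_1/\mathbb Q$ at $7$ and $23$ are at most $2$. Fix a root $r\in k_0$ of $q$. It has valuation $-1$ or $-2$ at some place of $k_1$ over $7$, and valuation $1$ or $2$ at some place over $23$.

The equation
$$H(1,u)^3=4r\,f(1,u)^5$$
has $60$ distinct roots, permuted simply transitively by $G/\{\pm1\}\cong\mathfrak A_5$. This action is defined over $k_1$. So, for any root $u$, the extension $k_1(u)/k_1$ is Galois, and its group is a subgroup of $\mathfrak A_5$.

At a place of $k_1(u)$ over $7$ or $23$, scale $(1,u)$ to a primitive integral vector. Then one of $f,H$ is a unit. Comparing valuations in the equation shows that the ramification index is divisible by $5$ over the first chosen place, and by $3$ over the second. A subgroup of $\mathfrak A_5$ of order divisible by $15$ is the whole group. So the Galois group is transitive on the roots.

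The number $-1/u$ is also a root, because $\iota\in G$. Hence some $\gamma\in\mathrm{Gal}(k_1(u)/k_0)$ satisfies
$$\gamma(\zeta_5)=\zeta_5^{-1},\qquad \gamma(u)=-1/u .$$

Apply Chebotarev's theorem to the Galois closure of $k_1(u)$ over $\mathbb Q$. A set of primes $p$ of positive density has a Frobenius element restricting to $\gamma$. Discard finitely many of them. For the rest, $p\equiv49\pmod{60}$, the reduction of $r$ lies in $\mathbb F_p$, and the reduction of $u$ satisfies $u^p=-1/u$.

Then $\Phi(1,u)=u^p\,(1,u)$, so the line through $(1,u)$ contains a nonzero $v\in V$. Lemma 5 and Theorem C complete the proof of Theorem B. ∎
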